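\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\girth}{\mathrm{girth}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Cayley graphs with a prescribed limiting second eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $\eps>0$ and all sufficiently large $d$, each number in $[d^{1/2+\eps},d]$ is the limit of the second eigenvalues of a growing sequence of finite $d$-regular Cayley graphs. For every $d\ge3$ the same holds on an interval $[d-c,d]$, with graphs of logarithmic girth. Thus the set of such limits has nonempty interior in every degree $d\ge 3$. This extends to Cayley graphs, on all but a vanishing fraction of the possible range as $d$ grows, a theorem of Alon and Wei \cite{AW} for general regular graphs. We also prove an analogue for normal covers of closed hyperbolic surfaces. The proof uses Kassabov's expanding generators of the alternating groups \cite{Kas} to build a group with one adjustable generator, whose effect on the second eigenvalue can be made arbitrarily gradual.
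\end{abstract}

\section{Introduction}

This paper concerns the values that the second eigenvalue of a large regular graph can take when the graph is required to be highly symmetric. Write $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$ for the adjacency eigenvalues of a finite graph $X$. By the Alon--Boppana bound \cite{Nilli}, every limit point of $\lambda_2$ along a growing sequence of $d$-regular graphs lies in $[2\sqrt{d-1},d]$. Sarnak asked whether there is any further restriction, and Alon and Wei showed that there is none.

\begin{theorem}[\cite{AW}]\label{thm:aw}
For every $d\ge3$ and $\lambda\in[2\sqrt{d-1},d]$ there are $d$-regular graphs $X_i$ with $|X_i|\to\infty$ and $\lambda_2(X_i)\to\lambda$.
\end{theorem}

Dong and McKenzie \cite{DM} later prescribed any fixed number of the top eigenvalues in the same range. The proof of Theorem \ref{thm:aw} passes from a nearly Ramanujan graph to a graph with a bottleneck by switching two edges at a time. Such switches do not preserve symmetry.

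Let $\cC(d)$ be the set of all limits of $\lambda_2(X_i)$, where the $X_i$ are connected simple $d$-regular \emph{Cayley} graphs with $|X_i|\to\infty$. This is a closed subset of $[2\sqrt{d-1},d]$. It contains $d$, as abelian groups show, and it contains $2\sqrt{d-1}$ when $d-1$ is a prime power \cite{LPS,Mor}. The basic question about $\cC(d)$, which to our knowledge goes back to \cite{AW}, is whether symmetry forces it to be nowhere dense. The difficulty is that a Cayley graph admits no small modification: replacing one generator replaces a constant fraction of the edges. We are not aware of an earlier proof that $\cC(d)$ has an interior point for any $d$.

We answer this question in every degree $d\ge3$, and we determine $\cC(d)$ up to an initial segment of length $d^{1/2+o(1)}$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$ there is a $d_0$ such that for all $d\ge d_0$,
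$$[d^{1/2+\eps},d]\subseteq\cC(d).$$
\end{theorem}

The exponent $1/2$ cannot be lowered, by the Alon--Boppana bound. Our second result covers all degrees, and the graphs in it are locally trees.

\begin{theorem}[All Degrees and High Girth]\label{thm:girth}
For every $d\ge3$ there is a $c=c(d)>0$ such that for every $\lambda\in[d-c,d]$ there are connected $d$-regular Cayley graphs $X_i$ with $|X_i|\to\infty$ and the following properties.
\begin{enumerate}
\item $\lambda_2(X_i)\to\lambda$.
\item $\girth(X_i)\ge c\log|X_i|$.
\end{enumerate}
In particular, $\cC(d)$ has nonempty interior.
\end{theorem}

\begin{remark}[The Remaining Range]
We do not prove that $\cC(d)$ is all of $[2\sqrt{d-1},d]$. That statement would include the existence of nearly Ramanujan Cayley graphs in every degree, which our method does not give.
\end{remark}

\subsection{Implications for Bass Notes of Normal Covers}

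For a closed Riemannian manifold $M$, let $0=\mu_0(M)\le\mu_1(M)\le\cdots$ be the eigenvalues of the Laplacian. The number $\mu_1(M)$ is known as the bass note of $M$. Magee \cite{Magee} proved that the bass notes of noncompact arithmetic hyperbolic surfaces are dense in $[0,1/4]$, and Hide and Petri \cite{HP} proved this for closed ones. Their surfaces are double covers of random covers of a fixed surface, and need not be normal covers of it. Our construction gives density in a shorter interval using only normal covers.

\begin{theorem}\label{thm:covers}
Let $M$ be a closed connected Riemannian manifold whose fundamental group surjects onto a free group of rank two. There is a $c=c(M)>0$ such that for every $\mu\in[0,c]$ there are connected finite normal covers $M_i\to M$, of degrees tending to infinity, with $\mu_1(M_i)\to\mu$.
\end{theorem}

The hypothesis holds for every closed orientable surface of genus at least two, with any metric.

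\subsection{Techniques and Related Work}

The groups we use are semidirect products $G=V\rtimes K$. Here $K$ is a permutation group containing a product of large alternating groups, and $V$ is a space of binary vectors whose coordinates are permuted by $K$. Expansion in semidirect products of this kind was studied by Alon, Lubotzky and Wigderson \cite{ALW}. One of our generators contains a vector of $V$ of Hamming weight $w$, and we increase $w$ in steps of two.

The adjacency operator splits into signed copies of a fixed Cayley graph of $K$, one for each character of $V$. The nontrivial characters fall into two classes.
\begin{enumerate}
\item (Heavy characters.) If the character involves many coordinates, one step may change many signs. But then the signed graph has a spectral gap that is uniform in $w$, so it does not determine $\lambda_2$.
\item (Light characters.) If the character involves boundedly many coordinates, one step changes a vanishing fraction of the signs. An eigenvector with a large eigenvalue has little mass on the affected vertices, so its eigenvalue hardly moves.
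\end{enumerate}
A discrete intermediate value argument, as in \cite{AW}, then finishes the proof. Controlling a local modification through the mass of an eigenvector on the modified set is a technique used in \cite{AGS,AW,Magee}. We derive the required mass bound from expansion, whereas those papers use the scarcity of short cycles.

Two further known ideas let us adjust the degree. To reach degree three we use the wreath product embedding of B.~H.~Neumann and H.~Neumann \cite{NN}. To reach eigenvalues as small as $d^{1/2+\eps}$ we use the amplification method of Ben-Aroya and Ta-Shma \cite{BT,TaShma}, extended to operators by Jeronimo, Mittal, Roy and Wigderson \cite{JMRW}. Section \ref{sec:words} proves a variant of it which allows us to avoid multiple edges.

\section{Averaging over few words}\label{sec:words}

Let $\Lambda$ be a group with a fixed finite generating set. A unitary representation $\pi$ of $\Lambda$ is \emph{$\gamma$-gapped} if for every vector $\xi$ there is a generator $s$ with $\|\pi(s)\xi-\xi\|\ge\gamma\|\xi\|$. All representations below are finite dimensional.

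A \emph{tagged word} is a formal product of elements of $\Lambda$ and of variables, called \emph{tags}. Once unitary operators are assigned to the tags, a tagged word $W$ defines a unitary operator $\pi(W)$.

\begin{lemma}[Amplification with Tags]\label{lem:amp}
For every $\gamma,\eps\in(0,1)$ there is a constant $C$, depending also on the number of generators of $\Lambda$, such that for every $r\ge1$ there are tagged words $W_1,\dots,W_r$ with the following properties.
\begin{enumerate}
\item Each word contains at least one tag and contains no tag twice. For $i\ne j$, some tag appears in $W_i$ and not in $W_j$.
\item For every $\gamma$-gapped representation $\pi$ and every assignment of unitary operators to the tags,
$$\Big\|\sum_{i=1}^r\pi(W_i)\Big\|\le Cr^{1/2+\eps}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $p\ge\max\{2,1/\eps\}$. Let $D$ be a sufficiently large integer, independent of $r$, and put $\rho=D^{-1/2+1/(2p)}$.

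Form a list of $2^{a_0}$ elements of $\Lambda$ consisting of the generators, their inverses, and enough copies of the identity to make up at least half of the list. The average of a $\gamma$-gapped $\pi$ over this list is positive semidefinite, with norm at most $1-2^{-a_0}\gamma^2$. Taking all products of a suitable length $O(\log D)$, we obtain a list $(u_b)_{b\in\F_2^a}$ with $D^3\le2^a\le D^{O(1)}$ such that
\begin{equation}\label{eq:small}
\|\E_b\,\pi(u_b)\|\le\rho^p
\end{equation}
for every $\gamma$-gapped $\pi$.

Let $\Omega=(\F_2^a)^p$, and write $\omega[1],\dots,\omega[p]$ for the blocks of $\omega\in\Omega$. Choose lists $T_1,\dots,T_p$, each of $D$ independent uniform elements of $\Omega$. By Hoeffding's inequality, the probability that some nontrivial character of $\Omega$ has average exceeding $\rho$ in absolute value on some $T_i$ is at most $2p|\Omega|\exp(-D^{1/p}/2)$. The probability that two of the $D^p$ sums $t_1+\dots+t_p$, with $t_i\in T_i$, coincide is at most $D^{2p}/|\Omega|\le D^{-p}$. Since $D$ is large, we can fix lists for which neither event occurs.

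Let $\pi$ be a $\gamma$-gapped representation on $\cH$. On $\ell^2(\Omega;\cH)$ define
$$(F_if)(\omega)=\pi(u_{\omega[i]})f(\omega),\qquad (M_if)(\omega)=\E_{t\in T_i}f(\omega+t),\qquad Q=F_1M_1F_2M_2\cdots F_pM_p.$$

\noindent{\bf Claim:} $\|Q\|\le D^{1-p/2}$.
\vspace{0.1cm}

\noindent{\bf Proof of claim:} Write $M_i=P+E_i$, where $P$ averages over $\Omega$, so that $\|E_i\|\le\rho$. This expands $Q$ into $2^p$ terms. A term with at most one factor $P$ has norm at most $\rho^{p-1}$.

Every other term contains a factor
$$PF_{i+1}E_{i+1}F_{i+2}\cdots E_{j-1}F_jP,\qquad i<j.$$
Each $E_l$ is a linear combination of translations of $\Omega$, with coefficients whose absolute values sum to at most $2$. Replace each $E_l$ by a single translation. The operators $F_{i+1},\dots,F_j$ then read different blocks of a uniform element of $\Omega$, each shifted by a constant. These blocks are independent and uniform, so the resulting operator is $P\otimes(\E_b\,\pi(u_b))^{j-i}$. By \eqref{eq:small}, the term has norm at most $2^p\rho^p\le\rho^{p-1}$. For large $D$ we conclude that
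$$\|Q\|\le2^p\rho^{p-1}=2^pD^{1-p/2-1/(2p)}\le D^{1-p/2},$$
which proves the claim.
\vspace{0.1cm}

A \emph{round} is a sequence $\omega_0,\dots,\omega_p$ with $\omega_i-\omega_{i-1}\in T_i$. Its label is $u_{\omega_0[1]}u_{\omega_1[2]}\cdots u_{\omega_{p-1}[p]}\in\Lambda$. By the choice of the $T_i$, a round is determined by its two endpoints.

For $j\ge0$ we define a family of tagged words, using tags $\tau_{l,\omega}$ with $0\le l\le j$ and $\omega\in\Omega$. For each sequence of $j$ consecutive rounds, with successive endpoints $\nu_0,\dots,\nu_j$ and labels $U_1,\dots,U_j$, include the word
$$\tau_{0,\nu_0}\,U_1\,\tau_{1,\nu_1}\,U_2\cdots U_j\,\tau_{j,\nu_j}.$$
With $q=D^p$, this family has $|\Omega|q^j$ words. It has the first property in the lemma, since the endpoints determine the rounds.

Let $\Theta_l$ be the unitary operator which multiplies $f(\omega)$ by the operator assigned to $\tau_{l,\omega}$. The average of $\pi$ over the family is the compression of $\Theta_0Q\Theta_1\cdots Q\Theta_j$ to the constant functions. By the claim, the sum over the family has norm at most $|\Omega|q^{j(1/2+1/p)}$.

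Finally, write $r=e+|\Omega|\sum_je_jq^j$ with $0\le e<|\Omega|$ and $0\le e_j<q$. Take $e_j$ copies of the $j$th family, and $e$ further words consisting of a single tag, using new tags for each copy and each further word. The first property is preserved, and the sum over all $r$ words has norm at most
$$|\Omega|+q|\Omega|\sum_{j:\,q^j\le r}q^{j(1/2+1/p)}\le Cr^{1/2+\eps}.\qedhere$$
\end{proof}

\section{The construction}\label{sec:construction}

We start from Kassabov's theorem that the alternating groups are expanders, in the following form.

\begin{lemma}[\cite{Kas}]\label{lem:kas}
There are absolute constants $k$ and $\kappa\in(0,1)$ such that for all large $m$ the group $\Alt(m)$ has generators $a_1,\dots,a_k$ with the following property. If $\pi$ is a unitary representation of $\Alt(m)$ and $P$ is the projection onto its invariant vectors, then for every vector $\xi$,
$$\max_i\|\pi(a_i)\xi-\xi\|\ge\kappa\|\xi-P\xi\|.$$
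\end{lemma}

From now on $m$ is a large multiple of $8$, and $w$ is an even integer with $0\le w\le m/4$. Let $V_0\subset\F_2^m$ be the space of vectors of even weight, and let $v_w\in V_0$ be the indicator of $\{1,\dots,w\}$.

Every even permutation is a commutator \cite{Ore}. Every commutator is a product of three squares, since $a^{-1}b^{-1}ab=a^{-2}(ab^{-1})^2b^2$. Every permutation is a product of two permutations of order at most two. Hence there are $s_1,\dots,s_{6k}\in\Sym(m)$, with $s_j^2=1$, such that each $a_i$ is a product of three of the elements $(s_{2j-1}s_{2j})^2$.

We add two more elements of the group $V_0\rtimes\Sym(m)$, also of order at most two. Let $s_{6k+1}$ be the permutation exchanging $i$ and $i+m/2$ for all $i\le m/2$, and let $s_{6k+2}=v_w$. Then
$$z_w:=(s_{6k+1}s_{6k+2})^2$$
is a vector in $V_0$ of weight $2w$.

Put $N=2^{6k+3}$, an absolute constant, and consider the wreath product
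$$(V_0\rtimes\Sym(m))^N\rtimes\Z_N.$$
We call its $N$ coordinates \emph{positions}, and write $g^{(b)}$ for the element which is $g$ in position $b$ and trivial elsewhere. Let $x$ be the cyclic shift of the positions. Let $y_w$ be the involution which is $s_j$ in position $2^j$ for $1\le j\le6k+2$, and trivial elsewhere. Define
$$K=\langle x,y_0\rangle,\qquad V=V_0^N,\qquad G=V\rtimes K.$$
These groups do not depend on $w$. The element $y_w$ is the product of $y_0$ and a copy of $v_w$, so it lies in $G$.

\begin{lemma}[Short Words]\label{lem:short}
For all $i$ and $b$, the elements $a_i^{(b)}$ and $z_w^{(b)}$ are words in $x^{\pm1}$ and $y_w$ whose length is bounded by an absolute constant. In particular, $K$ contains $\Alt(m)^N$ as a normal subgroup of index at most $N2^N$.
\end{lemma}

\begin{proof}
The differences $2^i-2^j$, for distinct $i,j\in\{1,\dots,6k+2\}$, are distinct modulo $N$. Let $y'$ be the conjugate of $y_w$ obtained by shifting position $2^j$ to position $2^i$. Then $2^i$ is the only position in which both $y_w$ and $y'$ can be nontrivial. All their entries have order at most two, so $(y_wy')^2$ equals $(s_is_j)^2$ in position $2^i$ and is trivial elsewhere. Conjugating by a power of $x$ moves it to any position. This proves the first assertion, and the second follows by taking $w=0$.
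\end{proof}

Let $\Gamma=\langle\sx,\sy\mid\sy^2\rangle$, with generating set $\{\sx,\sy\}$. For each $w$ we map $\Gamma$ to $G$ by $\sx\mapsto x$ and $\sy\mapsto y_w$. In this way $\Gamma$ acts on $\ell^2(G)$ through the right regular representation $(R(g')f)(g)=f(gg')$. For a character $\chi$ of $V$, let
$$\cH_\chi=\{f\in\ell^2(G): f(ug)=\chi(u)f(g)\text{ for all }u\in V,\ g\in G\}.$$
These spaces are invariant under $R$, and $\ell^2(G)$ is their orthogonal sum. Restriction identifies $\cH_\chi$ with $\ell^2(K)$, and under this identification
\begin{equation}\label{eq:signed}
(R(uh)f)(g)=\chi(gug^{-1})f(gh)\qquad(u\in V,\ g,h\in K).
\end{equation}

Every character has the form
$$\chi(u)=(-1)^{\sum_{b\in\Z_N}\sum_{i\in I_b}u_b(i)}$$
for some sets $I_b\subseteq\{1,\dots,m\}$. Replacing $I_b$ by its complement does not change $\chi$, so we always take $|I_b|\le m/2$. We put $|\chi|=\max_b|I_b|$.

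The next lemma shows that only characters with small $|\chi|$ can cause a small spectral gap. It is important that $\gamma$ does not depend on $\delta$.

\begin{lemma}[Uniform Gap]\label{lem:gap}
There is an absolute constant $\gamma\in(0,\kappa]$ with the following property. For every $\delta\in(0,1/8)$ there is an integer $J$ such that, for all large $m$, the following representations of $\Gamma$ are $\gamma$-gapped.
\begin{enumerate}
\item The orthogonal complement of the constants in $\cH_1$, for every $w$.
\item The space $\cH_\chi$, when $|\chi|\ge J$ and $\delta m\le w\le m/4$.
\item The space $\cH_\chi$, when $\chi\ne1$ and $w=m/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a unit vector in one of these spaces which is moved by at most $\eta$ by each of $R(x)$ and $R(y_w)$. We must bound $\eta$ from below. All constants implicit in $O(\eta)$ are absolute.

Let $P$ be the average of $R$ over $\Alt(m)^N$. It is the product of the $N$ commuting projections attached to the factors. Lemmas \ref{lem:kas} and \ref{lem:short} therefore give
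\begin{equation}\label{eq:near}
\|f-Pf\|=O(\eta),\qquad\|R(z_w^{(b)})f-f\|=O(\eta)\quad\text{for all }b.
\end{equation}

In the first case $y_w$ acts as $y_0$. Every element of $K$ is an element of $\Alt(m)^N$ times a word of length at most $N2^N$ in $x^{\pm1}$ and $y_0$, so it moves $f$ by $O(\eta)$. The average of $R(h)f$ over $h\in K$ is zero. Hence $1=O(\eta)$, as required.

For the other two cases, let $Z$ be a uniform subset of $\{1,\dots,m\}$ of size $2w$, and put
$$\beta(I)=\E(-1)^{|I\cap Z|},\qquad t=2w/m\le1/2.$$
Suppose $j\le|I|\le m/2$, with $j$ fixed. Choose $j$ disjoint pairs, each consisting of a point of $I$ and a point outside $I$. Say that $Z$ splits a pair if it contains exactly one of its points. Exchanging the two points of the first split pair is an involution on the sets $Z$ which split some pair, and it reverses the sign $(-1)^{|I\cap Z|}$. Thus, uniformly in $I$ and $w$ as $m\to\infty$,
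$$|\beta(I)|\le\Pr(Z\text{ splits no pair})=(1-2t(1-t))^j+o(1)\le(1-t)^j+o(1).$$
Choose $J$ with $(1-2\delta)^J\le1/2$. We use $j=J$ in the second case, and $j=1$ in the third, where $t=1/2$. In both cases $\beta(I_b)\le2/3$ for some $b$, and so
$$\bar\beta:=\frac1N\sum_b\beta(I_b)\le1-\frac1{3N}.$$

Fix $g\in K$ and let $a$ be uniform in $\Alt(m)^N$. The conjugate of $z_w^{(b)}$ by $ga$ is a uniform vector of weight $2w$ in a single position. This position runs over all of $\Z_N$ as $b$ does. It follows from \eqref{eq:signed} that
$$\frac1N\sum_bPR(z_w^{(b)})P=\bar\beta P.$$
Evaluating the quadratic forms of both sides at $f$ and using \eqref{eq:near}, we get $1-O(\eta)\le1-1/(3N)$. Again $\eta$ is at least an absolute positive constant.
\end{proof}

\section{The spectrum of the Cayley graphs}

Let $\Sigma$ be a multiset of $d$ elements of $\Gamma$ which is invariant under inversion. It may contain the identity. Write $\sigma_w\in G$ for the image of $\sigma\in\Gamma$, and let
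$$A_w=\sum_{\sigma\in\Sigma}R(\sigma_w).$$
This is the adjacency operator of a $d$-regular Cayley multigraph of $G$.

\begin{prop}\label{prop:tune}
Fix $\Sigma$, and let $\gamma$ be as in Lemma \ref{lem:gap}. Suppose that $0\le\theta<d$, and that for every $\gamma$-gapped representation $\pi$ of $\Gamma$ all eigenvalues of $\sum_{\sigma\in\Sigma}\pi(\sigma)$ are at most $\theta$. Then for every $\lambda\in(\theta,d)$ one can choose $w=w(m)$ so that $\lambda_2(A_w)\to\lambda$ as $m\to\infty$.
\end{prop}

\begin{remark}
The operators $A_w$ and $A_{w+2}$ need not be close in norm, even on a single space $\cH_\chi$. What we show is that they are close on the eigenvectors which determine $\lambda_2$.
\end{remark}

The proof rests on the following stability estimate. For a real symmetric matrix $B$, write $\phi(B)=\max\{\theta,\lambda_1(B)\}$.

\begin{lemma}\label{lem:stable}
For all $d$, $\theta\in[0,d)$ and $\eta>0$ there is an $\alpha>0$ such that the following holds. Let $A$ be the adjacency matrix of a $d$-regular multigraph on $n$ vertices with $\lambda_2(A)\le\theta$. Let $B$ and $B'$ be real symmetric matrices whose entries are bounded in absolute value by the corresponding entries of $A$. If $B$ and $B'$ differ in at most $\alpha n$ rows, then $|\phi(B)-\phi(B')|\le\eta$.
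\end{lemma}

\begin{proof}
By symmetry it is enough to show that $\phi(B')\ge\phi(B)-\eta$. We may assume that $\lambda:=\lambda_1(B)\ge\theta+\eta$. Let $f$ be a corresponding unit eigenvector, and let $T$ be the set of rows in which $B$ and $B'$ differ.

The eigenvalue equation gives $(d+\lambda)|f|\le(dI+A)|f|$ entrywise. Iterating, we have for every $j\ge1$
$$|f|\le(d+\lambda)^{-j}(dI+A)^j|f|.$$
The matrix $dI+A$ acts as $2d$ on the constants, and has norm at most $d+\theta$ on their orthogonal complement. Splitting $|f|$ accordingly and restricting to $T$, we obtain
$$\|f_T\|_2\le2^j\sqrt\alpha+\Big(\frac{d+\theta}{d+\theta+\eta}\Big)^j.$$
Choose first $j$ and then $\alpha$ so that this forces $2d\|f_T\|_2^2\le\eta$. The symmetric matrix $B-B'$ is supported on $T\times T$ and has norm at most $2d$. Therefore
$$\lambda_1(B')\ge\langle B'f,f\rangle\ge\lambda-2d\|f_T\|_2^2\ge\lambda-\eta.\qedhere$$
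\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tune}]
Let $L\ge1$ bound the word lengths of the elements of $\Sigma$. Choose $\delta\in(0,1/8)$ with $d(1-4L\delta)>\lambda$, and take $J$ from Lemma \ref{lem:gap}. Call $\chi$ \emph{light} if $1\le|\chi|<J$. Let $w_0$ be the least even integer which is at least $\delta m$. We consider only even $w$ in $[w_0,m/4]$.

For $\sigma\in\Sigma$ we can write
\begin{equation}\label{eq:word}
\sigma_w=u_{\sigma,w}\,\sigma_0,\qquad u_{\sigma,w}\in V,\quad\sigma_0\in K.
\end{equation}
Here $u_{\sigma,w}$ is a sum of at most $L$ conjugates of the copy of $v_w$ in $y_w$, and the conjugating elements of $K$ do not depend on $w$. Hence $u_{\sigma,w}$ has at most $Lw$ nonzero coordinates, and it differs from $u_{\sigma,w+2}$ in at most $2L$ coordinates.

The group $K$ permutes the $Nm$ coordinates transitively. So if $u\in V$ has at most $j$ nonzero coordinates and $g$ is uniform in $K$, a union bound gives
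\begin{equation}\label{eq:few}
\Pr\big(\chi(gug^{-1})=-1\big)\le\frac{j\sum_b|I_b|}{Nm}\le\frac{j|\chi|}{m}.
\end{equation}

Let $B_{\chi,w}$ be the matrix of $A_w$ on $\cH_\chi\cong\ell^2(K)$. By \eqref{eq:signed}, it is real and symmetric, and its entries are bounded in absolute value by those of $A:=B_{1,w}$. The matrix $A$ is the adjacency matrix of a $d$-regular Cayley multigraph of $K$, and does not depend on $w$. The first part of Lemma \ref{lem:gap} gives $\lambda_2(A)\le\theta$. Together with the second part, this shows that
\begin{equation}\label{eq:light}
\Phi(w):=\max\{\theta,\lambda_2(A_w)\}=\max_{\chi\text{ light}}\phi(B_{\chi,w}).
\end{equation}
We now make three observations about $\Phi$.
\begin{enumerate}
\item At the right endpoint, $\Phi(m/4)=\theta$ by the third part of Lemma \ref{lem:gap}.

\item At the left endpoint, take a character with $|\chi|=1$ and test $B_{\chi,w_0}$ on the constant vector in $\ell^2(K)$. By \eqref{eq:few}, for large $m$,
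$$\Phi(w_0)\ge\sum_{\sigma\in\Sigma}\E_g\,\chi(gu_{\sigma,w_0}g^{-1})\ge d(1-2Lw_0/m)\ge d(1-4L\delta)>\lambda.$$

\item Let $\chi$ be light. Applying \eqref{eq:few} to $u_{\sigma,w}+u_{\sigma,w+2}$ for each $\sigma$, we see that $B_{\chi,w}$ and $B_{\chi,w+2}$ differ in at most a fraction $2dLJ/m$ of their rows. By Lemma \ref{lem:stable} and \eqref{eq:light}, we have $|\Phi(w+2)-\Phi(w)|=o(1)$ as $m\to\infty$, uniformly in $w$.
\end{enumerate}
Let $w$ be the largest even integer in $[w_0,m/4]$ with $\Phi(w)>\lambda$. Then $w<m/4$ and $\Phi(w+2)\le\lambda$, so $\Phi(w)=\lambda+o(1)$. Since $\lambda>\theta$, we also have $\Phi(w)=\lambda_2(A_w)$.
\end{proof}

We can now prove the results stated in the introduction. In each case it suffices to treat interior points of the interval, since the endpoints follow by a diagonal argument. Connectivity is then automatic, because the spectral gap is positive for large $m$.

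\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be the direct product of $\Gamma$ and a free group of rank $k$, with its $k+2$ standard generators. Apply Lemma \ref{lem:amp} to $\Lambda$, with $\gamma$ from Lemma \ref{lem:gap}, with $\eps/2$ in place of $\eps$, and with $r=\lfloor d/2\rfloor$. This gives tagged words $W_1,\dots,W_r$. For large $d$,
$$\theta:=2Cr^{1/2+\eps/2}+1<d^{1/2+\eps}.$$
Delete the tags from each $W_i$ and project the result to $\Gamma$. Let $\Sigma$ consist of these $r$ elements, their inverses, and one copy of the identity if $d$ is odd. A $\gamma$-gapped representation of $\Gamma$ is also a $\gamma$-gapped representation of $\Lambda$. Hence $\Sigma$ and $\theta$ satisfy the hypothesis of Proposition \ref{prop:tune}. Given $\lambda\in(\theta,d)$, choose $w=w(m)$ as in that proposition.

Put $H=\Alt(m)$ and map $\Lambda$ to $G\times H$, using $x,y_w$ on the first factor and $a_1,\dots,a_k$ on the second. Replace the tags by independent uniform elements of $\{1\}\times H$, and let $g_i\in G\times H$ be the resulting value of $W_i$. Let $S$ consist of $g_1^{\pm1},\dots,g_r^{\pm1}$, together with an involution in $\{1\}\times H$ if $d$ is odd. Let $X$ be the Cayley graph of $G\times H$ with respect to $S$.
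\begin{enumerate}
\item By the first part of Lemma \ref{lem:amp}, the $H$-components of $g_i$ and of $g_ig_j^{\pm1}$, for $i\ne j$, are uniform. The proportion of elements of order at most two in $\Alt(m)$ tends to zero. So for large $m$ we can fix the tags so that $S$ consists of $d$ distinct nonidentity elements. Then $X$ is simple and $d$-regular.

\item On functions which depend only on the $G$-coordinate, the adjacency operator of $X$ is $A_w$.

\item The orthogonal complement of these functions contains no nonzero $H$-invariant vector. By Lemma \ref{lem:kas} it is a $\gamma$-gapped representation of $\Lambda$, and the tags act on it by unitary operators. By the second part of Lemma \ref{lem:amp}, the adjacency operator has norm at most $\theta$ there.
\end{enumerate}
It follows that $\lambda_2(X)=\lambda_2(A_w)$ for large $m$, and this tends to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
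Let $\Sigma$ consist of $\sx,\sx^{-1},\sy$ and $d-3$ copies of the identity. In any unitary representation of $\Gamma$,
\begin{equation}\label{eq:dirichlet}
\big\langle(3I-\pi(\sx)-\pi(\sx)^{-1}-\pi(\sy))\xi,\xi\big\rangle=\|\pi(\sx)\xi-\xi\|^2+\tfrac12\|\pi(\sy)\xi-\xi\|^2.
\end{equation}
So Proposition \ref{prop:tune} applies with $\theta=d-\gamma^2/2$. It remains to remove the short cycles.

Let $\Gamma_d$ be the free product of $\Gamma$ and $d-3$ groups of order two. Its Cayley graph with respect to $\sx^{\pm1}$, $\sy$ and the new involutions is the $d$-regular tree. The group $\mathrm{PSL}_2(\Z)=\Z_2*\Z_3$ contains a free product of infinitely many groups of order two, and therefore contains a copy of $\Gamma_d$. Fix such a copy.

For a prime $\ell\ge|G|$, put $H=\mathrm{PSL}_2(\F_\ell)$ and map $\Gamma_d$ to $G\times H$. The first component sends $\sx$ to $x$, $\sy$ to $y_w$, and the new involutions to the identity. The second is reduction modulo $\ell$. Let $X$ be the Cayley graph of $G\times H$ with respect to the images of the $d$ generators.

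The girth is bounded by the argument of Margulis \cite{Mar}. A cycle of length $j$ in $X$ gives an integer matrix different from $\pm I$ and congruent to $\pm I$ modulo $\ell$. Its entries are at most $C_d^{\,j}$ in absolute value, for a constant $C_d$, so $C_d^{\,j}\ge\ell-1$. Since $|X|\le\ell^4$, the girth is $\Omega_d(\log|X|)$. In particular, $X$ is simple for large $m$.

The elements $\sx^N$ and $\sy\sx^N\sy$ generate a free group of rank two, and both have trivial image in $G$. Bourgain and Gamburd \cite{BG} proved that a fixed finite set generating a non-elementary subgroup of $\mathrm{SL}_2(\Z)$ gives Cayley graphs of $\mathrm{SL}_2(\F_\ell)$ with a spectral gap uniform over all large primes $\ell$. We apply this on each coset $\{g\}\times H$. It shows that every unit vector in $\ell^2(G\times H)$ with mean zero on all these cosets is moved by $\Omega_d(1)$ by one of the two elements. Both have length at most $N+2$, so the vector is also moved by $\Omega_d(1)$ by $\sx$ or $\sy$.

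By \eqref{eq:dirichlet}, the eigenvalues of $X$ on this space are at most $d-c'$ for some $c'=c'(d)>0$. On its orthogonal complement the adjacency operator is $A_w$. Thus if $d-\min\{c',\gamma^2/2\}<\lambda<d$, the choice of $w$ in Proposition \ref{prop:tune} gives $\lambda_2(X)\to\lambda$.
\end{proof}

Finally we turn to manifolds, where the heat kernel takes the place of the powers of $dI+A$.

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Fix a surjection $\pi_1(M)\to\Gamma$. Cover $M$ by finitely many small geodesically convex balls, and lift each to the universal cover. Each pair of intersecting balls determines a transition element of $\pi_1(M)$. Let $\Sigma$ be a finite generating set of $\pi_1(M)$ containing these elements and preimages of $\sx$ and $\sy$. Let $L$ bound the lengths of their images in $\Gamma$.

Sunada \cite{Sunada} proved that there are $c_1,c_2>0$, depending only on $M$ and $\Sigma$, with the following property. For every unitary representation $\pi$ of $\pi_1(M)$, the least eigenvalue $\mu(\pi)$ of the Laplacian on the associated flat bundle satisfies
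\begin{equation}\label{eq:sunada}
c_1h(\pi)^2\le\mu(\pi)\le c_2h(\pi)^2,\qquad h(\pi):=\min_{\|\xi\|=1}\max_{\sigma\in\Sigma}\|\pi(\sigma)\xi-\xi\|.
\end{equation}
Put $c=\min\{\mu_1(M),c_1\gamma^2\}$ and let $\mu\in(0,c)$. Choose $\delta\in(0,1/8)$ with $8c_2L\delta<\mu$, and define $J$, $w_0$ and the light characters as before.

Let $M_w$ be the cover of $M$ with fibre $G$ defined by $\sigma\mapsto\sigma_w$. If it is connected, it is normal with deck group $G$. The quotient $M'=V\backslash M_w$ has fibre $K$ and does not depend on $w$. The part of $L^2(M_w)$ corresponding to $\cH_\chi$ is the space of sections of a flat line bundle $\mathcal L_{\chi,w}$ over $M'$. By \eqref{eq:signed} and \eqref{eq:word}, its transition functions on the lifted balls are the signs $\chi(gu_{\sigma,w}g^{-1})$. Let $\mu(\chi,w)$ be the least eigenvalue of its Laplacian.

Lemma \ref{lem:gap} and \eqref{eq:sunada} show that $\mu_1(M')\ge c$, that
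$$\Psi(w):=\min\{c,\mu_1(M_w)\}=\min_{\chi\text{ light}}\min\{c,\mu(\chi,w)\}\qquad(w_0\le w\le m/4),$$
and that $\Psi(m/4)=c$. Using a character with $|\chi|=1$ and the constant vector in $\ell^2(K)$, we get from \eqref{eq:few} and \eqref{eq:sunada} that $\Psi(w_0)\le4c_2Lw_0/m<\mu$. As in Proposition \ref{prop:tune}, it now suffices to show that $|\Psi(w+2)-\Psi(w)|=o(1)$ uniformly in $w$.

Let $\chi$ be light. By \eqref{eq:few}, the bundles $\mathcal L_{\chi,w}$ and $\mathcal L_{\chi,w+2}$ agree outside a union $U$ of $O(|K|/m)$ lifted balls. The $1$-neighbourhood $U^+$ of $U$ occupies a fraction $O(1/m)$ of the volume of $M'$.

Fix $\eta>0$, and suppose that one of the two bundles has a unit eigensection $f$ with eigenvalue $\nu\le c-\eta$. The heat kernel of this bundle is a signed sum of the same nonnegative terms that make up the heat kernel of $M'$. Thus $|f|\le e^{t\nu}e^{-t\Delta}|f|$ for all $t>0$, where $\Delta$ is the nonnegative Laplacian of $M'$. Since $\mu_1(M')\ge c$, this gives
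$$\|f\|_{L^2(U^+)}\le e^{tc}\,O(m^{-1/2})+e^{-t\eta}.$$
Letting $t$ tend to infinity slowly with $m$, we find that $\|f\|_{L^2(U^+)}=o(1)$.

Put $\psi=\min\{1,\mathrm{dist}(\cdot,U)\}$. Then $\psi f$ is a section of both bundles, its norm is $1-o(1)$, and integration by parts gives
$$\int|\nabla(\psi f)|^2=\nu\int\psi^2|f|^2+\int|\nabla\psi|^2|f|^2\le\nu+o(1).$$
So the other bundle has an eigenvalue at most $\nu+o(1)$. The estimates are uniform in $w$ and in the light character $\chi$. Hence $|\Psi(w+2)-\Psi(w)|\le\eta+o(1)$ for every $\eta>0$, which completes the proof.
\end{proof}

\end{document}
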